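# A short proof of the Logvinenko–Sereda theorem on compact manifolds, for all $0<p<\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Xu and Zhang characterized the $L^p$-Logvinenko–Sereda sets and $L^p$-Carleson measures on a compact Riemannian manifold, with or without boundary, for $1<p<\infty$. We give a short proof that works for all $0<p<\infty$, including the endpoint $p=1$ that they left open. Both sufficiency statements follow by integrating one pointwise inequality, which comes from looking at a point where a weighted maximum of the function is attained. No heat kernel bounds, multiplier theorems or Weyl asymptotics are used.

## 1. Results

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $m\ge2$, with distance $d$, open balls $B(z,\ell)$ and volume measure $V$. The boundary is smooth and may be empty. If it is not empty, we impose the Dirichlet or the Neumann condition. Let $(e_j)$ be a real orthonormal basis of $L^2(M)$ with $-\Delta e_j=\omega_j^2e_j$ and $0\le\omega_1\le\omega_2\le\cdots$. Put
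$$E_\lambda=\operatorname{span}_{\mathbb C}\{e_j:\omega_j\le\lambda\}.$$

We consider families of measurable sets $A_\lambda\subset M$ and Borel measures $\mu_\lambda$, indexed by the $\lambda\ge1$ for which $E_\lambda\neq\{0\}$. This proviso only excludes $\lambda<\omega_1$ in the Dirichlet case, where an inequality on $E_\lambda$ says nothing about $A_\lambda$. In the following definitions the positive constants $C,r,\rho$ must be independent of $\lambda$, $f\in E_\lambda$ and $z\in M$.

- $(A_\lambda)$ is *$L^p$-Logvinenko–Sereda* if $\int_M|f|^p\,dV\le C\int_{A_\lambda}|f|^p\,dV$.
- $(A_\lambda)$ is *relatively dense* if $V(A_\lambda\cap B(z,r/\lambda))\ge\rho\,V(B(z,r/\lambda))$.
- $(\mu_\lambda)$ is *$L^p$-Carleson* if $\int_M|f|^p\,d\mu_\lambda\le C\int_M|f|^p\,dV$.
- $(\mu_\lambda)$ is *relatively sparse* if $\mu_\lambda(B(z,r/\lambda))\le C\,V(B(z,r/\lambda))$.

**Theorem 1.** *Let $0<p<\infty$. A family $(A_\lambda)$ is $L^p$-Logvinenko–Sereda if and only if it is relatively dense.*

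**Theorem 2.** *Let $0<p<\infty$. A relatively sparse family $(\mu_\lambda)$ is $L^p$-Carleson. The converse holds if the boundary is empty or the condition is Neumann. It fails for the Dirichlet condition.*

The sufficiency of both geometric conditions comes from the following inequality.

**Theorem 3.** *Let $0<p<\infty$ and $r,\rho>0$. There is $C=C(M,p,r,\rho)$ with the following property. If $\lambda\ge1$ and $V(A\cap B(z,r/\lambda))\ge\rho\lambda^{-m}$ for all $z\in M$, then*
$$|f(x)|^p\le C\lambda^m\int_A\frac{|f(y)|^p}{(1+\lambda d(x,y))^{m+1}}\,dV(y)\qquad(f\in E_\lambda,\ x\in M).$$

### Previous work

The Euclidean theorem is due to Paneah and to Logvinenko and Sereda [LS]. Marzo and Ortega-Cerdà [MO], following Luecking [L], proved Theorem 1 on the round sphere for $1\le p<\infty$.

On closed manifolds, Ortega-Cerdà and Pridhnani [OP] proved Theorems 1 and 2 for $p=2$. Filbir and Mhaskar [FM] treated Carleson measures there for $1\le p<\infty$, and obtained the reverse inequality when the density scale $r$ is small. Sufficiency in Theorem 1 for closed manifolds and $p=2$ also follows by applying the spectral inequality of Deleporte, Lagacé and Rouveyrol [DLR] to the metrics $\lambda^2g$. That inequality rests on the Logunov–Malinnikova theorem on propagation of smallness.

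The best previous result in the present generality is that of Wang, Xu and Zhang [WXZ, Theorems 1 and 2]. They prove sufficiency for $1<p<\infty$ and necessity for $1\le p<\infty$, and they raise the question of sufficiency at $p=1$.

### What is new

The main contribution is the simpler proof. To my knowledge, Theorem 3 and the sufficiency part of Theorem 1 for $0<p\le1$ are also new on general manifolds.

| Step | In [WXZ] | Here |
|---|---|---|
| Local to global | Good and bad points, an $L^p$ multiplier theorem, an $L^p$ mean value inequality | One weighted maximum, then Fubini |
| The boundary, in sufficiency | A boundary layer estimate (Dirichlet) and a maximum principle gradient estimate (Neumann) | No separate argument |
| Kernel and gradient bounds | Gaussian bounds for the heat kernel, its gradient and its complex-time extension; $L^p$ Bernstein inequalities | Proved from Sobolev's inequality and an energy identity |
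| Test functions | Seeley's spectral asymptotics, heat kernel lower bounds | A smoothed cutoff function |

Several ideas are borrowed. Compactness of rescaled harmonic extensions comes from [L, MO, OP] and is also used in [WXZ]. As in those papers, it makes the constant non-explicit. The weighted maximum is Peetre's maximal function [P], used for spherical polynomials by Dai [D]. Localizing kernels by finite propagation speed is the method of Cheeger, Gromov and Taylor [CGT]. Testing on localized functions is the standard way to prove necessity.

## 2. Notation and classical facts

We measure everything at the scale $1/\lambda$. Write
$$P=\lambda^{-1}\sqrt{-\Delta},\qquad \nu=\lambda^mV,\qquad B_r(z)=B(z,r/\lambda),\qquad w(x,y)=1+\lambda d(x,y).$$
Constants $c,C>0$ never depend on $\lambda\ge1$, on $f$, or on points of $M$.

We have $\nu(B_r(z))\asymp\min(r,\lambda)^m$. So relative density means that $\nu(A_\lambda\cap B_r(z))\ge c$ for some $r$, and relative sparseness means that $\mu_\lambda(B_r(z))\le C\lambda^{-m}$ for some $r$. The triangle inequality and summation over dyadic annuli give
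$$w(x,y)\le w(x,z)\,w(z,y),\qquad \int_{M\setminus B_r(z)}w(z,y)^{-m-1}\,d\nu(y)\le\frac{C}{1+r}\quad(r\ge0).\tag{1}$$

Fix an even function $\psi\in C_c^\infty((-1,1))$ with $0\le\psi\le1$ and $\psi=1$ on $[-\frac12,\frac12]$.

**Cubes.** Fix a finite atlas with values in the half-space $\{x_m\ge0\}$, in which $g$, $g^{-1}$ and each of their derivatives are bounded. There are $\kappa>0$ and $\ell_0\in(0,1]$ such that every ball $B(z,\ell)$ with $\ell\le\ell_0$ is contained in a coordinate cube $a+[0,\kappa\ell]^m$ lying in one chart. Indeed, take a cube centred at $z$ and, if it sticks out of the half-space, slide it inward until it fits. The cube has diameter at most $C\ell$ in $M$.

Besides Sobolev's embedding and the analyticity of harmonic functions, we quote two classical facts.

**(E) Elliptic regularity** [T, Chapter 5]. For $k\in\mathbb N$ and $u$ in the domain of $\Delta^k$, we have $\|u\|_{H^{2k}(M)}\le C_k\|(1-\Delta)^ku\|_{L^2(M)}$.

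**(U) Unique continuation** [A]. A solution of $\Delta e+\omega^2e=0$ on $M$ that vanishes to infinite order at an interior point is zero.

Fact (U) is used only for bounded $\lambda$. Some such fact is unavoidable, since Theorem 1 implies that an eigenfunction cannot vanish on a set of positive volume. (Use that set for one value of $\lambda$, use $M$ for the others, and take $r$ large.)

On the unit cube, Sobolev's inequality gives $\|v\|_{C^1}\le C(\|v\|_{L^2}+\|D^{2m}v\|_{L^2})$. Rescale it to the cubes of side $\kappa\ell_0/\lambda$ and apply (E). For $u$ in the domain of $\Delta^m$ we get
$$\|u\|_\infty+\lambda^{-1}\|\nabla u\|_\infty\le C\lambda^{m/2}\big(\|u\|_{L^2(M)}+\lambda^{-2m}\|u\|_{H^{2m}(M)}\big)\le C\|(1+P^2)^mu\|_{L^2(\nu)}.\tag{2}$$

## 3. A kernel estimate

For an even Schwartz function $\phi$, the kernel of $\phi(P)$ with respect to $\nu$ is
$$K_\phi(x,y)=\lambda^{-m}\sum_j\phi(\omega_j/\lambda)\,e_j(x)e_j(y).$$

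**Lemma 4.** *For every $N>0$,*
$$|K_\phi(x,y)|+\lambda^{-1}|\nabla_xK_\phi(x,y)|\le C_N\,w(x,y)^{-N}.$$
*The constant is uniform for $\phi$ in a bounded set of even Schwartz functions.*

*Proof.* By $\ell^2$ duality, (2) gives
$$\sum_j(1+\omega_j^2/\lambda^2)^{-2m}\big(e_j(x)^2+\lambda^{-2}|\nabla e_j(x)|^2\big)\le C\lambda^m.$$
By Cauchy–Schwarz, the series for $K_\phi$ and $\nabla_xK_\phi$ therefore converge uniformly, and
$$|K_\phi|+\lambda^{-1}|\nabla_xK_\phi|\le C\sup_s\,(1+s^2)^{2m}|\phi(s)|.\tag{3}$$
This proves the lemma when $R:=\lambda d(x,y)\le1$.

For $R>1$ we use finite propagation speed, whose proof we recall. Let $u$ be real, smooth and supported in the interior of $M$. Put $v=\cos(t\sqrt{-\Delta})u$, which is smooth by (E), and $\theta=d(\cdot,\operatorname{supp}u)$. For $a>0$ let
$$I(t)=\int_Me^{a\theta}\big(v_t^2+|\nabla v|^2\big)\,dV.$$
Under either boundary condition, Green's formula gives $I'=-2a\int e^{a\theta}v_t\langle\nabla\theta,\nabla v\rangle\,dV$. Since $|\nabla\theta|\le1$, we get $|I'|\le aI$, so $I(t)\le e^{a|t|}\int|\nabla u|^2\,dV$. Letting $a\to\infty$ shows that $v_t$, and hence $v$, vanishes where $\theta>|t|$.

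For even Schwartz $\eta$ we have $\eta(P)=\frac1{2\pi}\int\hat\eta(t)\cos(tP)\,dt$. So if $\hat\eta$ is supported in $[-T,T]$, then $K_\eta$ vanishes where $\lambda d>T$. Define $\phi_R$ by $\hat\phi_R(t)=(1-\psi(t/R))\hat\phi(t)$. Taking $\eta=\phi-\phi_R$, we see that $K_\phi=K_{\phi_R}$ near $(x,y)$. Since $\hat\phi$ is Schwartz,
$$\sup_s\,(1+s^2)^{2m}|\phi_R(s)|\le\int_{|t|\ge R/2}\big|(1-\partial_t^2)^{2m}\hat\phi_R(t)\big|\,dt\le C_NR^{-N}.$$
Now apply (3) to $\phi_R$. ∎

## 4. Near a peak, a function is rarely small

**Lemma 5.** *Given $N,r,\varepsilon>0$, there is $\delta>0$ with the following property. If $\lambda\ge1$, $z\in M$ and $f\in E_\lambda$ satisfy*
$$|f(z)|=1,\qquad |f(y)|\le w(z,y)^N\quad(y\in M),\tag{4}$$
*then $\nu\{y\in B_r(z):|f(y)|<\delta\}\le\varepsilon$.*

*Proof.* Suppose not. Then there are $\lambda_n,z_n,f_n$ satisfying (4) such that the sets
$$S_n=\{y\in B(z_n,r/\lambda_n):|f_n(y)|<1/n\}$$
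have $V(S_n)>\varepsilon\lambda_n^{-m}$. We pass to subsequences freely. Recall that in a finite measure space, if each set of a sequence has measure at least $c$, so does their upper limit.

*Case 1: $\lambda_n\to\infty$.* For $f$ as in (4), let $u(\cdot,t)=\cosh(tP)f$. Then
$$(\partial_t^2+\lambda^{-2}\Delta)u=0,\qquad u(\cdot,0)=f.$$
Since $f\in E_\lambda$, we have $u(\cdot,t)=\phi_t(P)f$ with $\phi_t(s)=\cosh(ts)\psi(s/2)$. For $|t|\le1$, the functions $\phi_t$ and $\partial_t\phi_t$ form a bounded set of even Schwartz functions. Lemma 4 and (1) give, at every $(x,t)\in M\times[-1,1]$,
$$|u|+|\partial_tu|+\lambda^{-1}|\nabla_xu|\le C\int_Mw(x,y)^{-N-m-1}w(z,y)^N\,d\nu(y)\le C\,w(z,x)^N.\tag{5}$$

Enclose $B(z_n,r/\lambda_n)$ in a coordinate cube $\Phi_n(Q)$, where $Q=[0,\kappa r]^m$ and $\Phi_n(\xi)=a_n+\xi/\lambda_n$. Let $u_n$ be the extension of $f_n$ just defined, and put
$$U_n(\xi,t)=u_n(\Phi_n(\xi),t).$$
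By (5), the $U_n$ are uniformly bounded and uniformly Lipschitz on the closed box $Q\times[-1,1]$. By Arzelà–Ascoli we may assume that $U_n\to U$ uniformly there.

We have $(\partial_t^2+\Delta_{g_n})U_n=0$, where $g_n(\xi)$ is the matrix of $g$ at $\Phi_n(\xi)$. Along a subsequence, $g_n$ converges in $C^\infty(Q)$ to a constant positive definite matrix $g_\infty$. Hence $(\partial_t^2+\Delta_{g_\infty})U=0$ in the open box, in the sense of distributions. After a linear change of variables this is Laplace's equation, so $U$ is real analytic in the open box.

Thus $F=U(\cdot,0)$ is continuous on $Q$ and real analytic in its interior. Also $\max_Q|F|\ge1$, because $z_n\in\Phi_n(Q)$. So the zero set of $F$ has measure zero. But $F$ vanishes on $\limsup\Phi_n^{-1}(S_n)$, which has measure at least $c\varepsilon$. This is a contradiction.

*Case 2: $\lambda_n\le\Lambda$ for all $n$.* By (4), the $f_n$ are bounded in the finite-dimensional space $E_\Lambda$. So we may assume that they converge uniformly to some $f\in E_\Lambda$ with $\max|f|\ge1$. This $f$ vanishes on $\limsup S_n$, a set of positive volume.

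Let $x_0$ be a density point of that set in the interior of $M$. Then $f$ vanishes to infinite order at $x_0$, since a nonzero leading Taylor term would make $f$ nonzero on a small open cone with vertex $x_0$. The component of $f$ in each eigenspace equals $q(\Delta)f$ for some polynomial $q$, so it too vanishes to infinite order at $x_0$. By (U), all these components are zero. Hence $f=0$, a contradiction. ∎

## 5. Sufficiency

**Proof of Theorem 3.** Fix $x\in M$ and a nonzero $f\in E_\lambda$. Put $N=(m+1)/p$, and choose a point $z\in M$ at which the continuous function
$$y\longmapsto|f(y)|\,w(x,y)^{-N}$$
is largest. Normalize $f$ so that $|f(z)|=1$. By maximality and (1),
$$|f(y)|\le\frac{w(x,y)^N}{w(x,z)^N}\le w(z,y)^N\qquad(y\in M).$$
So (4) holds. Taking $y=x$ in the first inequality also gives $|f(x)|^p\le w(x,z)^{-m-1}$.

Apply Lemma 5 with $\varepsilon=\rho/2$. Since $\nu(A\cap B_r(z))\ge\rho$, we have $|f|\ge\delta$ on a subset of $A\cap B_r(z)$ of $\nu$-measure at least $\rho/2$. For $y$ in this subset, $w(x,y)\le(1+r)w(x,z)$. Therefore
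$$\int_A\frac{|f(y)|^p}{w(x,y)^{m+1}}\,d\nu(y)\ge\frac{\rho\,\delta^p}{2(1+r)^{m+1}}\,w(x,z)^{-m-1}\ge\frac{\rho\,\delta^p}{2(1+r)^{m+1}}\,|f(x)|^p.\qquad∎$$

**Sufficiency in Theorem 1.** Apply Theorem 3 with $A=A_\lambda$ and integrate in $x$. By Fubini and (1),
$$\int_M|f|^p\,d\nu\le C\int_{A_\lambda}|f(y)|^p\int_Mw(x,y)^{-m-1}\,d\nu(x)\,d\nu(y)\le C\int_{A_\lambda}|f|^p\,d\nu.\qquad∎$$

**Sufficiency in Theorem 2.** Suppose that $\mu_\lambda(B_r(z))\le C\lambda^{-m}$ for all $z$. By (1),
$$w(x,y)^{-m-1}\le C\int_{B_r(x)}w(z,y)^{-m-1}\,d\nu(z).$$
Hence, by Fubini,
$$\int_Mw(x,y)^{-m-1}\,d\mu_\lambda(x)\le C\int_M\mu_\lambda(B_r(z))\,w(z,y)^{-m-1}\,d\nu(z)\le C\lambda^{-m}.$$
Now apply Theorem 3 with $A=M$ and integrate against $d\mu_\lambda(x)$. This gives $\int|f|^p\,d\mu_\lambda\le C\int|f|^p\,dV$. ∎

## 6. Necessity

**Lemma 6.** *Let $0<p<\infty$. For every $\lambda\ge1$ with $E_\lambda\ne\{0\}$ and every $z\in M$, there is $f\in E_\lambda$ such that*
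$$|f|^p\le C\,w(z,\cdot)^{-m-1},\qquad \nu\{|f|\ge\tfrac12\}\ge c.\tag{6}$$
*If the boundary is empty or the condition is Neumann, we can arrange that $|f|\ge\frac12$ on $B_1(z)$.*

*Proof.* Suppose that $0\le b\le1$ and that $b$ vanishes outside $B_{R'}(z)$, for a fixed $R'$. Then $f=\psi(P)b$ lies in $E_\lambda$. It satisfies the first bound in (6), by (1) and Lemma 4 with $N=(m+1)/p$. It remains to choose $b$.

*Empty boundary or Neumann condition.* Here $\psi(P)1=1$. Take $b=\mathbf 1_{B_{R+1}(z)}$. For $x\in B_1(z)$, Lemma 4 and (1) give
$$|1-f(x)|\le\int_{M\setminus B_R(x)}|K_\psi(x,y)|\,d\nu(y)\le\frac C{1+R}.$$
Fix $R$ so large that this is at most $\frac12$.

*Dirichlet condition.* Fix $\beta\in C_c^\infty((0,\kappa)^m)$ with $0\le\beta\le1$ and $\beta=1$ on some nonempty open set. Let $R\ge1$, and suppose that $\ell=R/\lambda\le\ell_0$. On a cube $a+[0,\kappa\ell]^m$ containing $B(z,\ell)$, define $b(a+\ell\xi)=\beta(\xi)$. Put $b=0$ elsewhere.

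Then $b$ is smooth, vanishes near $\partial M$ and outside $B_{CR}(z)$, and satisfies $|P^{2m}b|=\lambda^{-2m}|\Delta^mb|\le CR^{-2m}$. Since $(1+s^2)^m(1-\psi(s))\le5^ms^{2m}$, inequality (2) gives
$$\|b-f\|_\infty\le C\|P^{2m}b\|_{L^2(\nu)}\le CR^{-3m/2},$$
with $C$ independent of $R$. Fix $R$ so large that this is at most $\frac12$. Then $|f|\ge\frac12$ on the set $\{b=1\}$, whose $\nu$-measure is at least $c$.

In the remaining range $\lambda<R/\ell_0$, the weight $w$ is bounded and $\nu\ge V$. So $f=e_1/\|e_1\|_\infty$ satisfies (6). ∎

**Necessity in Theorem 1.** Let $(A_\lambda)$ be $L^p$-Logvinenko–Sereda, and take $f$ from Lemma 6. By (6) and (1),
$$2^{-p}c\le\int_M|f|^p\,d\nu\le C\int_{A_\lambda}w(z,y)^{-m-1}\,d\nu(y)\le C\,\nu(A_\lambda\cap B_r(z))+\frac C{1+r},$$
with constants independent of $r$. For a large fixed $r$, this bounds $\nu(A_\lambda\cap B_r(z))$ from below, uniformly in $\lambda$ and $z$. ∎

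**The converse in Theorem 2.** Let $(\mu_\lambda)$ be $L^p$-Carleson, with empty boundary or the Neumann condition. With $f$ from Lemma 6,
$$2^{-p}\mu_\lambda(B_1(z))\le\int_M|f|^p\,d\mu_\lambda\le C\int_M|f|^p\,dV\le C\lambda^{-m}.$$
So $(\mu_\lambda)$ is relatively sparse.

For the Dirichlet condition we use the example of [WXZ]. Let $\mu_\lambda$ be $V$ plus a unit point mass on $\partial M$. This family is $L^p$-Carleson, because every $f\in E_\lambda$ vanishes on $\partial M$. It is not relatively sparse, because every ball about that point has mass at least $1$. ∎
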